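\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathfrak}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cov}{\operatorname{cov}}

\title[Michael spaces in the Laver and Mathias models]{Michael spaces and productively Lindel\"of spaces in the Laver and Mathias models}
\author{Claude}
\date{Autonomous unpublished manuscript}

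\begin{document}
\begin{abstract}
We prove that there is a Michael space in the Laver model and in the
Mathias model. Moreover, in both models all productively Lindel\"of
spaces are Hurewicz, and the metrizable ones are $\sigma$-compact.
Thus neither model provides a negative answer to Michael's problem or to
its version for arbitrary metrizable spaces.
\end{abstract}
\maketitle

\section{Introduction}

By a space we mean a Tychonoff space. A space $X$ is
\emph{productively Lindel\"of} if $Z\times X$ is Lindel\"of for every
Lindel\"of space $Z$. A \emph{Michael space} is a Lindel\"of space whose
product with $\w^\w$ is not Lindel\"of.

The problem of whether Michael spaces exist goes back to
\cite{Mic63,Mic71}, where one was constructed under CH. Further examples
were obtained under $\hot b=\w_1$, see \cite{Law90}, and under Martin's
Axiom by Alster \cite{Als90}. Moore \cite{Moo99} translated the problem into
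combinatorics and constructed a Michael space from
$\hot d=\cov(\mathcal M)$. He also showed that the existence of such a space
is consistent with $\cov(\mathcal M)<\hot b<\hot d$. More recently,
Mart\'{\i}nez-Celis \cite{Mar} obtained one from a selective ultrafilter
together with $\max\{\hot b,\hot g\}=\hot d$.

The problem is a special case of a more general one. Recall that $X$ is
\emph{Hurewicz} if for every sequence $\la\U_n:n\in\w\ra$ of open covers of
$X$ there are finite $\V_n\subset\U_n$ such that each point of $X$ lies in
$\bigcup\V_n$ for all but finitely many $n$. We have
$$\mbox{productively Lindel\"of}\ \Leftarrow\ \sigma\mbox{-compact}\
\Rightarrow\ \mbox{Hurewicz},$$
and it is unknown whether ZFC proves that the first implication can be
reversed for metrizable spaces. It can under CH, see \cite{Mic71,Als88}.
Productively Lindel\"of spaces are Menger if there is a Michael space
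\cite{RepZdo12}, and they are Hurewicz under $\hot d=\w_1$ \cite{AurTal12}
as well as under $\operatorname{add}(\mathcal M)=\hot d$ or $\hot u=\w_1$
\cite{RepZdo14}.

The Laver and Mathias models satisfy
$\cov(\mathcal M)=\w_1<\hot b=\hot d=\w_2$ and contain no selective
ultrafilters \cite{Mil80}. They therefore escape all the hypotheses above,
which makes them the natural candidates for a model without Michael spaces.
To our knowledge it has been open whether either of them contains a Michael
space. We show that both do. In fact, in both models there is a single
Lindel\"of space whose product with every non-Hurewicz space fails to be
Lindel\"of, and every productively Lindel\"of metrizable space is
$\sigma$-compact, see Theorems~\ref{main} and \ref{models}. We do not solve
Michael's problem in ZFC. Theorem~\ref{mixed} shows that $\hot b=\hot c=\w_2$
does not suffice for our construction, and it singles out a new test model.

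Our method has parallels in the work of Molica Bisci, Repov\v{s} and Zdomskyy
\cite{MolRepZdo}. There a covering property is tested on compact sets rather
than on points, and all elements of a compact set are treated at once through
their truncations at suitable cut-off points. In the last part of
\cite{MolRepZdo} the problem is also reflected to an intermediate model of an
iteration and decided by a single iterand. Our proof has two similar features.
The cut-off points are supplied by the next generic real, and between two
consecutive ones an arbitrary compact set of the final model looks like a
compact set of the intermediate model. The forcing argument behind this is a
variation of the one of Laver \cite{Lav76}, whose lemma has been applied to
covering properties before, e.g., in \cite{RepZdo17}.

For topological terminology we follow \cite{Eng}. The cardinal
characteristics are discussed in \cite{Bla10}, and the posets in
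\cite{BarJud95}.

\section{The Main Result}

We start with some notation. Subsets of $\w$ are identified with points of
$2^\w$. For $s\in2^{<\w}$ we set $[s]=\{x\in2^\w:s\subset x\}$, and for
$P\subset2^\w$ we set $P\uhr n=\{x\uhr n:x\in P\}$. A closed set $P$ is
\emph{coded} in a model $M$ if the tree $\bigcup_{n\in\w}P\uhr n$ belongs to
$M$, and an open set is coded in $M$ if its complement is. When we speak of a
sequence of closed sets, or a function of closed sets, as belonging to $M$,
we identify closed sets with their trees. ``Almost all'' means all but
finitely many. If $K\subset[\w]^\w$ is compact and coded in $M$, then there is
$f\in\w^\w\cap M$ such that every element of $K$ meets $[n,f(n))$ for all $n$.

A \emph{filtration} is an increasing sequence $\la M_\alpha:\alpha<\w_2\ra$
of transitive models of ZFC without the power set axiom, each of size $\w_1$,
such that $\bigcup_{\alpha<\w_2}M_\alpha=H(\w_1)$ and
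$M_\delta=\bigcup_{\alpha<\delta}M_\alpha$ whenever $\cf(\delta)=\w_1$.

Let $M$ be such a model and $P\subset2^\w$ a nonempty closed set. An
\emph{$M$-approximation} of $P$ consists of
\begin{itemize}
\item an increasing sequence $\vec\F=\la\F_n:n\in\w\ra\in M$ of finite
families of closed subsets of $2^\w$;
\item a strictly increasing sequence $\la n_k:k\in\w\ra\in\w^\w$; and
\item sets $C_k\in\F_{n_k}$ for $k\in\w$,
\end{itemize}
such that
\begin{itemize}
\item[$(a)$] $C_k\uhr n_{k+1}=P\uhr n_{k+1}$ for all $k$; and
\item[$(b)$] for every $g\in\w^\w\cap M$ we have $g(n_k)<n_{k+1}$ for almost
all $k$.
\end{itemize}
Only $\vec\F$ is required to lie in $M$. By $(b)$, the function with value
$n_{k+2}$ on $[n_k,n_{k+1})$ eventually dominates all elements of
$\w^\w\cap M$. We call a filtration \emph{approximating} if every nonempty
closed subset of $2^\w$ has an $M_\delta$-approximation for every
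$\delta<\w_2$ of cofinality $\w_1$.

The following lemma is due to Moore \cite{Moo99}, up to passing to
complements. We include its short proof. Let $\theta\in\{\w_1,\w_2\}$. A
decreasing sequence $\la Y_\alpha:\alpha\le\theta\ra$ of subsets of $2^\w$
will be called a \emph{Michael sequence} if for every $\delta\le\theta$ of
uncountable cofinality, each closed set disjoint from $Y_\delta$ is disjoint
from some $Y_\alpha$ with $\alpha<\delta$.

\begin{lemma}\label{moore}
If $\la Y_\alpha:\alpha\le\theta\ra$ is a Michael sequence, then the subspace
$Z=\bigcup_{\alpha\le\theta}Y_\alpha\times\{\alpha\}$ of
$2^\w\times(\theta+1)$ is Lindel\"of.
\end{lemma}
\begin{proof}
We show by induction on $\delta\le\theta$ that
$Z_\delta=Z\cap(2^\w\times[0,\delta])$ is Lindel\"of. If $\delta$ does not
have uncountable cofinality, then $Z_\delta$ is the union of the second
countable space $Y_\delta\times\{\delta\}$ and countably many $Z_\alpha$ with
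$\alpha<\delta$.

Suppose that $\cf(\delta)>\w$ and let $\U$ be an open cover of $Z_\delta$.
There are $S\subset2^{<\w}$ and ordinals $\alpha_s<\delta$ for $s\in S$ such
that $Y_\delta\subset O:=\bigcup_{s\in S}[s]$ and each of the sets
$Z_\delta\cap([s]\times(\alpha_s,\delta])$ is contained in an element of $\U$.
The closed set $2^\w\setminus O$ misses $Y_\delta$. Hence there is
$\beta<\delta$ above all $\alpha_s$ with $Y_\beta\subset O$. Thus countably
many elements of $\U$ cover $Z_\delta\setminus Z_\beta$, while $Z_\beta$ is
Lindel\"of.
\end{proof}

The next dichotomy will be used twice.

\begin{lemma}\label{dich}
Let $\vec\F$, $\la n_k:k\in\w\ra$, $\la C_k:k\in\w\ra$ be an
$M$-approximation of $P$. Let $q\in M$ be a partial function on
$(\bigcup_{n}\F_n)\times2^{<\w}$ such that $q(C,s)\in C\cap[s]$ whenever it is
defined. Then at least one of the following holds:
\begin{itemize}
\item[$(1)$] There is $s\in2^{<\w}$ such that $P\cap[s]\neq\emptyset$ and
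$q(C_k,s)$ is undefined for almost all $k$;
\item[$(2)$] Some $y\in P$ belongs to every open set which is coded in $M$
and contains $\ran(q)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $(1)$ fails. For $m\in\w$ consider the open set
$$G_m=\bigcup\big\{[q(C_k,s)\uhr n_{k+1}]\: :\: k\geq m,\ |s|\le n_k,\
(C_k,s)\in\dom(q)\big\}.$$
Given $s$ with $P\cap[s]\ne\emptyset$, there is $k\geq m$ such that
$n_k\geq|s|$ and $q(C_k,s)$ is defined. The sequence $q(C_k,s)\uhr n_{k+1}$
extends $s$, and it belongs to $P\uhr n_{k+1}$ by $(a)$. So $G_m\cap P$ is
dense in $P$, and the Baire theorem yields $y\in P\cap\bigcap_{m\in\w}G_m$.

Let $O\supset\ran(q)$ be an open set coded in $M$. There is
$g\in\w^\w\cap M$ such that $[q(C,s)\uhr g(n)]\subset O$ for all
$(C,s)\in\dom(q)$ with $C\in\F_n$ and $|s|\le n$. By $(b)$ we have
$G_m\subset O$ for large $m$, and hence $y\in O$.
\end{proof}

We first apply the dichotomy to compact sets of irrationals. Let us call a
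subset of $[\w]^\w$ \emph{$M$-compact} if it is compact and coded in $M$.

\begin{lemma}\label{cover}
Suppose that every nonempty closed subset of $2^\w$ has an
$M$-approximation. If a compact set is covered by $M$-compact subsets of
$[\w]^\w$, then it is covered by countably many of them.
\end{lemma}
\begin{proof}
Let $P_0$ be a counterexample. Remove from $P_0$ all sets $[s]$ for which
$P_0\cap[s]$ is covered by countably many $M$-compact sets, and call the
remainder $P$. Then $P$ is closed and nonempty, and no nonempty set of the
form $P\cap[s]$ is covered by countably many $M$-compact sets.

Fix an $M$-approximation of $P$. Let $q(C,s)$ be the first finite subset of
$\w$, in the standard enumeration of $[\w]^{<\w}$, which belongs to $C\cap[s]$,
provided that there is one. Then $q\in M$. Item $(2)$ of Lemma~\ref{dich}
fails, because each $y\in P$ lies in an $M$-compact set, and the complement of
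that set contains $\ran(q)$. Hence there is $s$ with $P\cap[s]\neq\emptyset$
such that $C_k\cap[s]\subset[\w]^\w$ for almost all $k$.

By compactness there is a strictly increasing $g\in\w^\w\cap M$ with $g(n)>n$
and the following property: if $C\in\F_n$ and $C\cap[s]$ contains no finite
set, then every element of $C\cap[s]$ meets $[n,g(n))$. Pick $k_0$ such that
$n_{k_0}\geq|s|$ and for all $k\geq k_0$ we have $C_k\cap[s]\subset[\w]^\w$
and $g(n_k)<n_{k+1}$.

Let $y\in P\cap[s]$, $k\geq k_0$, and $n\in[n_k,n_{k+1})$. By $(a)$, the set
$y$ agrees below $n_{k+1}$ with an element of $C_k\cap[s]$, and $C_k\in\F_n$.
So if $g(n)\le n_{k+1}$, then $y$ meets $[n,g(n))$. The same argument applied
to $k+1$ and $n_{k+1}$ shows that $y$ meets $[n_{k+1},g(n_{k+1}))$. If
$n_{k+1}<g(n)$, then this interval is contained in $[n,g(g(n)))$. In both cases
$y$ meets $[n,g(g(n)))$. Therefore $P\cap[s]$ is contained in the
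$M$-compact set
$$\big\{y\subset\w\: :\: \forall n\geq n_{k_0}\ \big(y\cap[n,g(g(n)))\neq
\emptyset\big)\big\},$$
a contradiction.
\end{proof}

The second application concerns Hurewicz spaces.

\begin{proposition}\label{thin}
Suppose that there is an approximating filtration. Then every Hurewicz
subspace $Y$ of $2^\w$ which is not $\sigma$-compact contains an uncountable
set having countable intersection with each compact subset of $Y$.
\end{proposition}
\begin{proof}
Recall first that every nonempty countable $Q\subset2^\w\setminus Y$ is
contained in a $G_\delta$-set disjoint from $Y$. Indeed, let
$\la x_n:n\in\w\ra$ list $Q$ with infinite repetitions. The Hurewicz property,
applied to the covers $\{Y\setminus[x_n\uhr m]:m\in\w\}$, gives $h\in\w^\w$
such that each $y\in Y$ lies in only finitely many of the sets
$[x_n\uhr h(n)]$. Then $\bigcap_m\bigcup_{n\geq m}[x_n\uhr h(n)]$ is as
required.

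For every sequence $\vec\F$ of finite families of closed sets we can
therefore fix a function $q_{\vec\F}$ and a sequence
$\la O^{\vec\F}_m:m\in\w\ra$ of open sets such that
\begin{itemize}
\item $q_{\vec\F}(C,s)$ is defined if and only if $C\in\bigcup_n\F_n$ and
$C\cap[s]\not\subset Y$, in which case it is a point of
$(C\cap[s])\setminus Y$;
\item $\ran(q_{\vec\F})\subset\bigcap_{m\in\w}O^{\vec\F}_m\subset
2^\w\setminus Y$.
\end{itemize}
Let $\la M_\alpha:\alpha<\w_2\ra$ be an approximating filtration. For each
$\alpha<\w_2$ there is $\alpha'\in(\alpha,\w_2)$ such that
\begin{itemize}
\item[$(i)$] $q_{\vec\F}$ and $\la O^{\vec\F}_m:m\in\w\ra$ belong to
$M_{\alpha'}$ for every $\vec\F\in M_\alpha$;
\item[$(ii)$] no countable family of compact subsets of $Y$ coded in
$M_\alpha$ covers $Y\cap M_{\alpha'}$.
\end{itemize}
To get $(ii)$, list the compact subsets of $Y$ coded in $M_\alpha$ in type
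$\w_1$ and choose a point of $Y$ outside the union of each proper initial
segment. Now fix $\delta<\w_2$ of cofinality $\w_1$ which is closed under
$\alpha\mapsto\alpha'$, and set $M=M_\delta$.

Let $\{K_\beta:\beta<\w_1\}$ be the family of compact subsets of $Y$ coded in
$M$. Countably many of them are always coded in a single $M_\alpha$ with
$\alpha<\delta$. So by $(ii)$ we can recursively pick distinct points
$y_\beta\in(Y\cap M)\setminus\bigcup_{\gamma\le\beta}K_\gamma$. Each $K_\gamma$
contains only countably many of them. We claim that the same is true of every
compact $P\subset Y$.

Suppose not. Removing from $P$ all $[s]$ such that $P\cap[s]$ contains only
countably many $y_\beta$, we may assume that every nonempty $P\cap[s]$ contains
uncountably many. Fix an $M$-approximation $\vec\F$, $\la n_k:k\in\w\ra$,
$\la C_k:k\in\w\ra$ of $P$, and apply Lemma~\ref{dich} to
$q=q_{\vec\F}\in M$. Item $(2)$ would give a point of $P$ in
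$\bigcap_mO_m^{\vec\F}$, which is impossible as $P\subset Y$. So there are
$s$ and $k_0$ such that $P\cap[s]\ne\emptyset$ and $C_k\cap[s]\subset Y$ for
all $k\geq k_0$.

Given $y\in P\cap[s]\cap M$, choose $g\in\w^\w\cap M$ such that
$y\uhr g(n)\notin C\uhr g(n)$ whenever $C\in\F_n$ and $y\notin C$. By $(a)$ and
$(b)$, we have $y\in C_k$ for almost all $k$. Thus the uncountably many
$y_\beta$ in $P\cap[s]$ are covered by the sets $C_k\cap[s]$, $k\geq k_0$.
These are countably many compact subsets of $Y$ coded in $M$, which
contradicts the choice of the points $y_\beta$.
\end{proof}

With a filtration $\la M_\alpha:\alpha<\w_2\ra$ we associate the decreasing
sequence
\begin{equation}\label{seq}
Y_\alpha=2^\w\setminus\bigcup\{K\subset[\w]^\w:K\mbox{ is
$M_\alpha$-compact}\}\ \ (\alpha<\w_2),\qquad Y_{\w_2}=[\w]^{<\w}.
\end{equation}
Note that if $h$ eventually dominates all elements of $\w^\w\cap M_\alpha$
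and $y\cap[n,h(n))=\emptyset$ for infinitely many $n$, then $y\in Y_\alpha$.
We are ready to prove our main result.

\begin{theorem}\label{main}
Suppose that there is an approximating filtration. Then
\begin{itemize}
\item[$(1)$] There is a Lindel\"of space $Z$ such that $Z\times X$ is not
Lindel\"of for any non-Hurewicz space $X$;
\item[$(2)$] Every productively Lindel\"of metrizable space is
$\sigma$-compact.
\end{itemize}
\end{theorem}
\begin{proof}
$(1)$. Let $\la Y_\alpha:\alpha\le\w_2\ra$ be the sequence (\ref{seq}) for an
approximating filtration. We check that it is a Michael sequence. A closed set
disjoint from $Y_{\w_2}$ is $M_\alpha$-compact for some $\alpha<\w_2$, and
hence misses $Y_\alpha$. If $\cf(\delta)=\w_1$, then by Lemma~\ref{cover} a
closed set disjoint from $Y_\delta$ is covered by countably many
$M_\delta$-compact sets. These are all coded in some $M_\alpha$ with
$\alpha<\delta$, so the closed set misses $Y_\alpha$. Let $Z$ be the
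Lindel\"of space provided by Lemma~\ref{moore}.

Let $X$ be a non-Hurewicz space, which we may assume to be Lindel\"of. There
are increasing open covers $\la U_{n,m}:m\in\w\ra$ of $X$, $n\in\w$, such that
for every $h\in\w^\w$ some $x\in X$ lies outside $U_{n,h(n)}$ for infinitely
many $n$. Taking finite intersections, we may assume that
$U_{n+1,m}\subset U_{n,m}$. For $x\in X$ set
$f_x(n)=\min\{m>n:x\in U_{n,m}\}$, so that $f_x$ is non-decreasing. Consider
$$D=\big\{((y,\alpha),x)\in Z\times X\: :\: \forall n\
\big(y\cap[n,f_x(n))\neq\emptyset\big)\big\}.$$
The set $D$ is closed, since $f_{x'}(n)\le f_x(n)$ for all
$x'\in U_{n,f_x(n)}$. Let $p:D\to\w_2+1$ be the projection to the coordinate
$\alpha$. Then $\w_2\notin p[D]$, because $Y_{\w_2}$ consists of finite sets.

Given $\alpha<\w_2$, take $h$ with $h(n)>n$ for all $n$ which eventually
dominates all elements of $\w^\w\cap M_\alpha$. There are $x\in X$ and
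$\la a_j:j\in\w\ra\in\w^\w$ such that $f_x(a_j)>h(a_j)$ and $a_{j+1}>h(a_j)$ for all
$j$. The set $y=\w\setminus\bigcup_j[a_j,h(a_j))$ belongs to $Y_\alpha$. It
also meets every interval $[n,f_x(n))$: either $n\in y$, or
$n\in[a_j,h(a_j))$ for some $j$, and then
$h(a_j)\in y\cap[n,f_x(n))$. So $\alpha\in p[D]$. Thus $p[D]=\w_2$, which is
not Lindel\"of, and hence neither is $Z\times X$.
\smallskip

$(2)$. Let $X$ be metrizable and productively Lindel\"of. We may assume that
$X\subset[0,1]^\w$. Fix a continuous surjection $\phi:2^\w\to[0,1]^\w$ and set
$Y=\phi^{-1}[X]$. For every space $Z$ the product $Z\times Y$ is a perfect
preimage of $Z\times X$, so $Y$ is productively Lindel\"of. By $(1)$ it is
Hurewicz. It suffices to show that $Y$ is $\sigma$-compact.

Otherwise Proposition~\ref{thin} gives distinct $y_\beta\in Y$, $\beta<\w_1$,
such that each compact subset of $Y$ contains only countably many of them.
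This means that the sets
$$Y'_\alpha=(2^\w\setminus Y)\cup\{y_\beta:\alpha\le\beta<\w_1\},\qquad
\alpha\le\w_1,$$
form a Michael sequence. Let $Z'$ be the corresponding Lindel\"of space. The
closed subset $\{((y,\alpha),x)\in Z'\times Y:x=y\}$ of $Z'\times Y$ projects
onto $\w_1$. So $Z'\times Y$ is not Lindel\"of, a contradiction.
\end{proof}

Recall that Lindel\"of $p$-spaces are the perfect preimages of separable
metrizable spaces.

\begin{corollary}\label{cor}
If there is an approximating filtration, then there is a Michael space, all
finite powers of productively Lindel\"of spaces are Hurewicz, and productively
Lindel\"of $p$-spaces are $\sigma$-compact.
\end{corollary}
\begin{proof}
The space $\w^\w$ is not Hurewicz, and finite powers of productively
Lindel\"of spaces are productively Lindel\"of, so the first two statements
follow from Theorem~\ref{main}(1). The last one follows from
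Theorem~\ref{main}(2), since productive Lindel\"ofness passes to continuous
images and $\sigma$-compactness to perfect preimages.
\end{proof}

\section{Filtrations by Forcing}

In this section and the next we consider countable support iterations of
length $\w_2$ over a model $V$ of CH, each iterand being the Laver, Mathias or
Miller forcing. Given a generic filter $G$, we write $V_\alpha$ for the
extension by its first $\alpha$ coordinates. The \emph{Laver model} and the
\emph{Mathias model} are obtained by using only the respective poset.

We shall use the following standard facts, see \cite[Chapters 6 and
7]{BarJud95} and \cite[Chapters III and VI]{She98}.
\begin{itemize}
\item[$(F1)$] Cardinals are preserved, and CH holds in $V_\alpha$ for
$\alpha<\w_2$. If $\delta\le\w_2$ has uncountable cofinality, then every real
of $V_\delta$ belongs to some $V_\alpha$ with $\alpha<\delta$. Thus
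$\la H(\w_1)^{V_\alpha}:\alpha<\w_2\ra$ is a filtration in $V_{\w_2}$.
\item[$(F2)$] (Laver property.) If $\la B_k:k\in\w\ra\in V_\alpha$ is a
sequence of finite sets and $f\in V_{\w_2}\cap\prod_kB_k$, then there is
$S\in V_\alpha$ with $f(k)\in S(k)\subset B_k$ and $|S(k)|\le2^k$ for all $k$.
\item[$(F3)$] (Pure decision.) For the Laver and Mathias posets, a name for an
element of a given finite set can be decided by an extension of any given
condition which keeps its stem.
\end{itemize}
We view a Laver condition as a tree $T$ of strictly increasing finite
sequences in which every node extending the stem has infinitely many immediate
successors. We write $T_t$ for the subtree of nodes comparable with $t$.
A Mathias condition $(s,A)$ is identified with the tree of increasing
enumerations of the initial segments of sets $s\cup u$, where
$u\in[A]^{<\w}$. In both cases the generic real is a strictly increasing branch
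$\ell$, and we may assume that stems are nonempty.

\begin{theorem}\label{models}
In the Laver model and in the Mathias model, the filtration
$\la H(\w_1)^{V_\alpha}:\alpha<\w_2\ra$ is approximating. Consequently, the
conclusions of Theorem~\ref{main} and Corollary~\ref{cor} hold in both models.
\end{theorem}
\begin{proof}
Fix $\delta<\w_2$ and a nonempty closed $P\subset2^\w$ in $V_{\w_2}$. Let
$\ell$ be the generic real with $V_{\delta+1}=V_\delta[\ell]$. By $(F2)$ there
is in $V_\delta[\ell]$ a sequence $\la A^k_i:k\in\w,\ i<2^k\ra$ of nonempty sets
$A^k_i\subset2^{\ell(k)}$ such that for every $k$ the set $P\uhr\ell(k)$ is one
of the $A^k_i$.

Let us work in $V_\delta$ with a name for this sequence. For $A\subset2^j$ we
write $[A]=\bigcup_{u\in A}[u]$. We shall use that the nonempty closed subsets
of $2^\w$ form a compact metrizable space, in which $D_j\to C$ means that for
every $n$ we have $D_j\uhr n=C\uhr n$ for almost all $j$.

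We claim that below any condition forcing the sequence to have the above form
there is a condition $T$, with stem of length $k_0$ say, for which we can find
sets $A_{t,i}$, closed sets $C_{t,i}$, and a function $\pi$ from
$\{t\in T:|t|>k_0\}$ to $\w$ such that
\begin{itemize}
\item[$(i)$] if $t\in T$ and $|t|=k+1>k_0$, then $T_t$ forces
$\dot A^k_i=A_{t,i}$ for all $i<2^k$;
\item[$(ii)$] $\pi$ is finite-to-one, and $\max t<\pi(t^\frown j)\le j$ whenever
$t^\frown j\in T$ and $|t|\geq k_0$;
\item[$(iii)$] if $t^\frown j\in T$, $|t|=k\geq k_0$, and $i<2^k$, then
$$[A_{t^\frown j,i}]\uhr\pi(t^\frown j)=C_{t,i}\uhr\pi(t^\frown j).$$
\end{itemize}
A node $t$ of length $k+1$ decides $\ell(k)$, and so it leaves only finitely
many possibilities for $\la\dot A^k_i:i<2^k\ra$. Hence $(i)$ is obtained by
$(F3)$ and fusion. It is preserved by passing to a stronger condition with
the same stem. For $(ii)$ and $(iii)$ we treat the two posets separately.
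\smallskip

1). \emph{Laver forcing.} For each node $t$ of length $k\geq k_0$, thin out
its immediate successors to $t^\frown j_0,t^\frown j_1,\dots$, with
$j_0<j_1<\dots$, so that for each $i<2^k$ the sets $[A_{t^\frown j_r,i}]$
converge to some $C_{t,i}$. Thinning out further, we may assume that
$[A_{t^\frown j_r,i}]$ and $C_{t,i}$ have the same restriction to
$\max t+r+1$. Set $\pi(t^\frown j_r)=\max t+r+1$. This is at most $j_r$, and
$\pi$ is finite-to-one because the nodes are strictly increasing sequences.
\smallskip

2). \emph{Mathias forcing.} Let $(s,A)$ satisfy $(i)$. Set $a_{-1}=\max s$. We
choose $a_0<a_1<\dots$ from a decreasing sequence of infinite subsets of $A$.
Suppose that $a_0,\dots,a_{r-1}$ have been chosen. There are finitely many
pairs $(t,i)$ with $s\subset t\subset s\cup\{a_0,\dots,a_{r-1}\}$ and
$i<2^{|t|}$. Shrink the current infinite set so that it lies above $a_{r-1}$
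and, for each of these pairs, the sets $[A_{t^\frown j,i}]$ converge along it
to some $C_{t,i}$ and all have the same restriction to $a_{r-1}+1$ as
$C_{t,i}$. Let $a_r$ be its least element. Later shrinkings do not change the
limits. Now $T=(s,\{a_r:r\in\w\})$ and $\pi(t^\frown a_r)=a_{r-1}+1$ are as
required.
\smallskip

By density we can fix such a $T$ in the generic filter. Set
$$\F_n=\{C_{t,i}\: :\: t\in T,\ |t|>k_0,\ \pi(t)\le n,\ i<2^{|t|}\}.$$
By $(ii)$ this is an increasing sequence of finite families, and it belongs
to $H(\w_1)^{V_\delta}$. For $k\geq k_0$ put $n_k=\pi(\ell\uhr(k+1))$, so that
$n_k\le\ell(k)<n_{k+1}\le\ell(k+1)$. By $(i)$ there is $i<2^{k+1}$ with
$P\uhr\ell(k+1)=A_{\ell\uhr(k+2),i}$. Let $C_k=C_{\ell\uhr(k+1),i}$. Then
$C_k\in\F_{n_k}$, and $(iii)$ yields $C_k\uhr n_{k+1}=P\uhr n_{k+1}$. This is
condition $(a)$.

To verify $(b)$, let $g\in\w^\w\cap V_\delta$ be non-decreasing. Every
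condition below $T$ has an extension in which $\pi(t^\frown j)>g(\max t)$ for
all nodes $t^\frown j$ properly extending its stem. For the Laver poset one
removes finitely many successors of each node, and for the Mathias poset one
passes to a sufficiently sparse subset. By genericity,
$n_{k+1}>g(\ell(k))\geq g(n_k)$ for almost all $k$. After shifting the index
$k$ by $k_0$ we obtain an $H(\w_1)^{V_\delta}$-approximation of $P$.
\end{proof}

\section{Impossibility Results}

The sequence (\ref{seq}) can be defined for any filtration, and one might hope
that it is a Michael sequence whenever $\hot b=\hot c=\w_2$. Here we show that
this is not so. The proof of the next lemma follows Miller's argument
\cite{Mil80} that there are no rapid ultrafilters in the Laver model.

Recall that an ideal $\I$ on $\w$ is \emph{tall} if every infinite set has an
infinite subset in $\I$. It is a \emph{$P$-ideal} if every countable subfamily
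of $\I$ has an upper bound in $\I$ with respect to $\subset^*$. Given a strictly
increasing $\ell\in\w^\w$, we call $E\subset\w\setminus\ell(0)$
\emph{$\ell$-sparse} if it has at most one point in each interval
$[\ell(k),\ell(k+1))$.

\begin{lemma}\label{sparse}
Suppose that the iterand at stage $\alpha$ is the Laver forcing, with generic
real $\ell$, and that $\I$ is a tall $P$-ideal in $V_\alpha$ containing all
finite sets. Then every $\ell$-sparse set $E\in V_{\w_2}$ is almost contained in
an element of $\I$.
\end{lemma}
\begin{proof}
By $(F2)$ there are in $V_\alpha[\ell]$ numbers $a^k_i\in[\ell(k),\ell(k+1))$,
where $k\in\w$ and $i<2^k$, such that every element of $E$ is one of them. Work in
$V_\alpha$ below a condition forcing these bounds. All nodes considered below
extend its stem. By $(F3)$ and fusion we get $T$ such that $T_t$ decides
$\dot a^k_i$, say as $a_{t,i}$, whenever $t$ has length $k+2$ and properly extends
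the stem.

Thin out the successors of each node $t$ of length $k+1$ so that for each
$i<2^k$ the sequence $j\mapsto a_{t^\frown j,i}$ is either constant or tends to
infinity. In the first case denote its value by $b_{t,i}$, and note that
$b_{t,i}\geq\max t$. For a node $t^\frown j$ let $R_{t^\frown j}$ consist of all
$a_{t^\frown j,i}$ for which the second case holds at $(t,i)$, together with all
$b_{t^\frown j,i}$ which are defined. For fixed $t$ the sets $R_{t^\frown j}$
have bounded size, and each number belongs to only finitely many of them.
Applying tallness finitely many times at each node, we may thin out $T$ so that
$\bigcup_jR_{t^\frown j}\in\I$ for every $t$.

Let $B\in\I$ almost contain all of these unions. After removing finitely many
successors of each node we have $R_{t^\frown j}\subset B$ for all $t$ and $j$.
For almost all $k$, each $a^k_i$ is forced to lie in
$R_{\ell\uhr(k+1)}\cup R_{\ell\uhr(k+2)}$, and hence in $B$. The lemma follows
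by density.
\end{proof}

\begin{theorem}\label{mixed}
It is consistent with $\hot b=\hot c=\w_2$ that there is no filtration for
which the sequence (\ref{seq}) is a Michael sequence.
\end{theorem}
\begin{proof}
Use the Miller forcing at the stages of cofinality $\w_1$ and the Laver forcing
at all other stages. Then $\hot b=\hot c=\w_2$ holds in $V_{\w_2}$. Let
$\la M_\alpha:\alpha<\w_2\ra$ be any filtration in this model. A closure
argument based on $(F1)$ gives $\delta$ of cofinality $\w_1$ such that
$M_\delta=H(\w_1)^{V_\delta}$ and each $M_\alpha$ with $\alpha<\delta$ is
contained in some $V_\beta$ with $\beta<\delta$. We shall find a compact set
which misses $Y_\delta$ but meets $Y_\alpha$ for all $\alpha<\delta$.

Let $m\in\w^\w$ be the strictly increasing Miller real over $V_\delta$, and
let $\ell$ be the Laver real over $V_{\delta+1}$. For a non-decreasing
$f\in\w^\w\cap V_\delta$ set
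$$B_f=\{j\in\w:m(j+1)\le f(m(j))\}.$$
By genericity each $B_f$ is co-infinite. In $V_{\delta+1}$ let $\I$ be the ideal
generated by these sets and the finite sets. By properness, any countable
subset of $\w^\w\cap V_\delta$ in $V_{\delta+1}$ is eventually dominated by one
function from $V_\delta$. So $\I$ is a $P$-ideal. It is also tall. Indeed, if an
infinite $E\in V_{\delta+1}$ had finite intersection with each $B_f$, then the
function $n\mapsto m(\min(E\setminus n)+1)$ would be dominating over $V_\delta$.
But the Miller forcing adds no dominating reals \cite{Mil84}.

For $E\subset\w$ put
$$x_E=\w\setminus\bigcup_{j\in E}(m(j),m(j+1)),$$
and in $V_{\w_2}$ let $P=\{x_E:E\mbox{ is $\ell$-sparse}\}$. This is a compact
subset of $[\w]^\w$. By Lemma~\ref{sparse}, each $\ell$-sparse $E$ is almost
contained in some $B_f$, where we may assume that $f(n)\geq n$ for all $n$. If
$j\in E\cap B_f$ and $m(j)<n<m(j+1)$, then $m(j+1)\in x_E\cap[n,f(n)]$. Hence
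$x_E$ meets $[n,f(n)]$ for almost all $n$, and therefore it lies in an
$M_\delta$-compact set. Thus $P\cap Y_\delta=\emptyset$.

On the other hand, given $\alpha<\delta$, there is a non-decreasing
$h\in V_\delta$ which eventually dominates all elements of $\w^\w\cap M_\alpha$.
Set $f(n)=h(n+1)$ and choose an infinite $\ell$-sparse set $E$ disjoint from
$B_f$. For $j\in E$ and $n=m(j)+1$ we have $h(n)<m(j+1)$, so
$x_E\cap[n,h(n))=\emptyset$. It follows that $x_E\in P\cap Y_\alpha$.
\end{proof}

\section{Open Questions}

Theorem~\ref{mixed} excludes only Michael sequences of the form (\ref{seq}).
Its model again satisfies $\cov(\mathcal M)=\w_1<\hot b=\hot d$, so it is a
natural place to test Michael's problem next.

\begin{question}\,
\begin{itemize}
\item Is there a Michael space in the model of Theorem~\ref{mixed}?
\item Is there one in every countable support iteration of length $\w_2$ over
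a model of CH of proper posets of size $\w_1$ with the Laver property?
\end{itemize}
\end{question}

A space is \emph{Alster} if every cover by $G_\delta$-sets such that each
compact set is contained in one of its members has a countable subcover.
Under CH, productively Lindel\"of spaces of weight at most $\w_1$ are Alster
\cite{Als88}. Theorem~\ref{main}(2) suggests the following

\begin{question}
Is every productively Lindel\"of space of weight $\w_1$ Alster in the Laver
model?
\end{question}

Finally, the proof of Theorem~\ref{main}(2) uses an approximating filtration
twice, once to get the Hurewicz property and once in
Proposition~\ref{thin}. We do not know whether the second use is necessary.

\begin{question}
Does ZFC prove that every productively Lindel\"of metrizable Hurewicz space is
$\sigma$-compact?
\end{question}

\end{document}
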